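\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem*{cst}{Combinatorial Splitting Theorem}
\newtheorem*{gst}{Geometric Splitting Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Example}[thm]{Example}
\newtheorem{Remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Combinatorial and geometric transversality in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ranicki's finite Seifert--van Kampen splittings of CW complexes are extended from injective generalized free products to arbitrary finite unions of spaces, in every codimension and every degree of connectivity, under conditions which are necessary and sufficient. In the range below the middle dimension, a closed smooth manifold of dimension at least 5 is split in the same way into manifolds with corners.
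\end{abstract}

\maketitle

\section*{Introduction}

The Seifert--van Kampen theorem and the nerve theorem deduce properties of a space from properties of its pieces. Transversality works in the other direction. Building on the chain complex splittings of Waldhausen \cite{waldhausen}, Ranicki \cite{ranicki} considered a finite CW complex $W$ whose fundamental group is an injective amalgamated free product or HNN extension of finitely presented groups. His Combinatorial Transversality Theorem exhausts a canonical infinite codimension--1 splitting of $W$ by finite splittings, and enlarges any finite splitting by 2-- and 3--cells until its pieces have the prescribed fundamental groups.

Three restrictions in that theorem are removed here: the codimension need not be 1, no injectivity is assumed, and higher homotopy groups of the pieces are controlled along with the fundamental groups. There are two constructions:
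\begin{enumerate}
\item a combinatorial one for finite CW complexes, which preserves the simple homotopy type and gives sharp bounds for the dimensions of the intersections,
\item a geometric one for closed manifolds, which preserves the diffeomorphism type and improves each piece up to its own middle dimension.
\end{enumerate}

A {\it dissected complex} is a CW complex with a cover by subcomplexes
$$B=B_0\cup B_1\cup\dots\cup B_d .$$
The letters $\sigma,\tau$ denote nonempty subsets of $\{0,\dots,d\}$, regarded as faces of a $d$--simplex, so that $\sigma$ has $\dim\sigma+1$ elements. The {\it pieces} of $B$ are the intersections $B_\sigma=\bigcap_{i\in\sigma}B_i$. They may be empty or disconnected, and $\dim\sigma$ plays the part of the codimension. A map $g\colon X\to B$ is {\it dissected} if $g(X_i)\subseteq B_i$ for all $i$. The main examples of targets are the following.
\begin{itemize}
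\item[(A)] Any two homomorphisms $G_0\leftarrow H\to G_1$ determine a double mapping cylinder $B=BG_0\cup_{BH}BG_1$, with $d=1$.
\item[(B)] An action of a group $G$ on a $d$--dimensional simplicial complex $E$ determines a dissection of $B=EG\times_GE$. The components of its pieces are classifying spaces for the stabilizers of the simplices of the barycentric subdivision. The setting of \cite{ranicki} is the case of a tree.
\end{itemize}

A map is {\it $k$--connected} if at all base points it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. A space has {\it type $F_k$} if it receives a $k$--connected map from a finite complex. Both conditions are vacuous for $k<0$. A {\it profile of height} $m\geqslant0$ is an integer-valued function $c$ with
$$m-\dim\sigma\leqslant c(\sigma)\leqslant m ,$$
and a dissected map $g\colon X\to B$ is {\it piecewise $c$--connected} if each $X_\sigma\to B_\sigma$ is $c(\sigma)$--connected. The most important profile is the constant $c=m$. In (A) and (B), a map is piecewise 2--connected exactly when the pieces of $X$ have the prescribed components and fundamental groups.

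A {\it splitting} of a map $f\colon W\to B$ consists of a dissected complex $X$, a homotopy equivalence $h\colon X\to W$ and a dissected map $g\colon X\to B$ homotopic to $fh$. It is {\it finite} if $X$ is finite, {\it simple} if $h$ is simple, and {\it piecewise $c$--connected} if $g$ is. A {\it simple extension} of a finite splitting is a finite splitting $X'\supseteq X$ such that $X'_i\cap X=X_i$, the maps $g',h'$ extend $g,h$, and $X\to X'$ is a simple homotopy equivalence.

If $f$ is replaced by its mapping path fibration $\pi\colon P\to B$, then $P\simeq W$ is covered by the subspaces $P_i=\pi^{-1}(B_i)$. We call this the {\it canonical splitting}. For an injective amalgamated free product $\pi_1(W)=G_0*_HG_1$ its pieces are homotopy equivalent to the covers $\widetilde W/G_0$, $\widetilde W/G_1$, $\widetilde W/H$, as in \cite{ranicki}.

\begin{cst}
Let $f\colon W\to B$ be a map from a finite $n$--dimensional CW complex to a dissected complex, and let $c$ be a profile of height $m$.

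{\rm (i)} The map $f$ has a finite piecewise $c$--connected splitting if and only if $f$ is $m$--connected and each $B_\sigma$ has type $F_{c(\sigma)}$.

\noindent Suppose that these conditions hold.

{\rm (ii)} Every finite splitting $X$ of $f$ has a piecewise $c$--connected simple extension $X'$. The new cells have dimension $\leqslant m+1$, and those lying in more than one $X'_i$ have dimension $\leqslant m$. If $c=m$ and $X$ is piecewise $(m-1)$--connected, only $m$-- and $(m+1)$--cells are needed.

{\rm (iii)} There is a finite simple piecewise $c$--connected splitting with
$$\dim X\leqslant\max(n,m+1),\qquad \dim X_\sigma\leqslant\max(n-\dim\sigma,m)\quad(\dim\sigma\geqslant1).$$

{\rm (iv)} If $B$ is countable, there is an increasing sequence of finite simple piecewise $c$--connected splittings whose union admits a map over $B$ to the canonical splitting which is a weak homotopy equivalence on every piece.
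\end{cst}

The proof occupies section \ref{comb}. It is easy to correct the pieces by attaching $m$--cells, but this changes the homotopy type of $X$, and $(m+1)$--cells must be attached to change it back. An $(m+1)$--cell in general position meets the pieces in complicated submanifolds, and undoes the correction. For a tree one can proceed by an innermost disc argument, which has no counterpart in higher codimension or without injectivity. The main step is Proposition \ref{key}: once the pieces have been corrected, every $(m+1)$--cell can be deformed to a boundary connected sum of standard dissected balls, and attaching such a sum preserves the connectivity of all the pieces.

For the constant profile these sums meet only the pieces of codimension $0$ and $1$, however large $d$ is. This makes it possible to embed their boundaries in a manifold. In a {\it smooth dissection} of a closed $n$--manifold $M$ (Definition \ref{smooth}) each $M_\sigma$ is a compact manifold with corners of dimension $n-\dim\sigma$, and the pieces fit together like the dual cells of a simplex.

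\begin{gst}
Let $M$ be a closed connected smooth manifold of dimension $n\geqslant5$, let $0\leqslant 2m<n$, and put
$$c(\sigma)=\min\Bigl(m,\Bigl\lfloor\frac{n-\dim\sigma}{2}\Bigr\rfloor\Bigr).$$
A map $f\colon M\to B$ to a dissected complex is homotopic to a map which is piecewise $c$--connected for some smooth dissection of $M$ if and only if $f$ is $m$--connected and each $B_\sigma$ has type $F_{c(\sigma)}$.
\end{gst}

This is proved in section \ref{geom}. Examples \ref{sharp1} and \ref{sharp2} show that the bound on $\dim X_\sigma$ and the bound $\lfloor(n-\dim\sigma)/2\rfloor$ are best possible.

Section \ref{groups} specializes to fundamental groups. Suppose that $G$ acts cocompactly on a contractible $d$--dimensional complex. Then a finite complex with fundamental group $G$ has a finite splitting realizing the stabilizers if and only if they are finitely presented. In that case every closed smooth manifold of dimension $\geqslant\max(5,d+4)$ with fundamental group $G$ has such a splitting by submanifolds. This applies to groups such as $SL_3(\Z[1/p])$, which have no nontrivial splitting in codimension 1. We also determine when an arbitrary, possibly non-injective, amalgam of finitely presented groups is realized by a splitting of a given complex or manifold.

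The theorems have antecedents in two special cases. For injective generalized free products, besides \cite{waldhausen} and \cite{ranicki}, there are the binding ties of Stallings \cite{stallings} and the codimension--1 handle exchanges of Browder and Levine \cite{bl}, Wall \cite{wallbook} and Cappell \cite{cappell}. The other case is a polyhedron $B$ dissected by its dual cells, so that the components of the pieces are contractible. Here Ferry \cite{ferry} proved that a map of finite polyhedra with $k$--connected homotopy fibre is homotopic to one with $k$--connected point inverses, after the source is multiplied by a cube. Bestvina and Walsh proved a version for $n$--manifolds with $2k+3\leqslant n$, which was generalized by Bryant, Ferry and Mio \cite{bfm}; their maps are in general space-filling rather than transverse. I know of no earlier form of the sufficiency statements for general pieces. Necessity is a form of the nerve theorem (cf.\ Bj\"orner \cite{bjorner}, Ramras \cite{ramras}). The plan of attaching cells in two adjacent dimensions is an old one, used for example by Kervaire \cite{knots} and in \cite{ranicki}.

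The comparison with \cite{ranicki} needs two qualifications. First, part (ii) of the theorem there also asserts that the codimension--1 piece changes only by a $\Z[H]$--homology equivalence. That clause is false in general (Example \ref{false}), and it has no analogue above. Second, the exhaustion in \cite{ranicki} is by possibly non-injective splittings inside a fixed model of the canonical splitting. The exhaustion in (iv) is by injective ones, and for this the model must be allowed to change (Example \ref{model}). No result of \cite{ranicki} is used in the proofs.

\section{Cell attachments and the nerve theorem}\label{prelim}

This section collects standard material in the form required later.

\subsection{Discs}

A {\it $q$--disc in} a map $g\colon X\to Z$ is a pair of maps $\Phi\colon D\to Z$, $\phi\colon\partial D\to X$ with $\Phi|\partial D=g\phi$, where $D$ is a $q$--ball. Discs are deformed through such pairs, and their based homotopy classes form $\pi_q(g)$. The map $g$ is $k$--connected if and only if for each disc of dimension $\leqslant k$ the map $\phi$ extends to $\delta\colon D\to X$ with $g\delta\simeq\Phi$ rel $\partial D$. To {\it attach} a disc is to form $g\cup\Phi\colon X\cup_\phi D\to Z$. Attaching maps are tacitly made cellular.

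\begin{Lemma}\label{two}
If $A\to A'$ is $(k-1)$--connected and the composite $A\to A'\to Z$ is $k$--connected, then $A'\to Z$ is $k$--connected. In particular, a map remains $k$--connected when discs of dimension $\geqslant k$ are attached.
\end{Lemma}
\begin{proof}
For $i<k$ the map $\pi_i(A)\to\pi_i(A')$ is surjective, and it is injective because the composite is. So $\pi_i(A')\to\pi_i(Z)$ is bijective. Surjectivity on $\pi_k$ is inherited from the composite.
\end{proof}

\begin{Lemma}[cf.\ Wall \cite{wallfin}]\label{wall}
Let $j\geqslant0$, and let $X\to Z$ be a $(j-1)$--connected map from a finite complex to a space of type $F_j$. The map can be made $j$--connected by attaching finitely many $j$--discs.
\end{Lemma}
\begin{proof}
Choose a $j$--connected map $A\to Z$ with $A$ finite of dimension $\leqslant j$. After a homotopy its restriction to $A^{(j-1)}$ lifts to $X$. Attach the $j$--cells of $A$ along this lift, obtaining $X'$ and a map $\alpha\colon A\to X'$ over $Z$. Likewise $X^{(j-1)}\to Z$ lifts up to homotopy to a cellular map $\rho\colon X^{(j-1)}\to A$. The map $\alpha\rho$ and the inclusion $X^{(j-1)}\to X'$ become homotopic in $Z$. Since $X'\to Z$ is $(j-1)$--connected, the homotopy can be taken to lift to $X'$ on $X^{(j-2)}\times[0,1]$. Complete the lift by attaching one $j$--disc for each $(j-1)$--cell of $X$, and call the result $X''$.

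The inclusion of the $(j-1)$--skeleton of $X''$ now factors through $\alpha$ up to homotopy, so $\alpha\colon A\to X''$ is surjective on $\pi_i$ for $i<j$. It is injective in this range because $A\to Z$ is. Apply Lemma \ref{two}.
\end{proof}

\begin{Lemma}\label{cancel}
Let $X^*=X\cup e_1\cup\dots\cup e_r$ be obtained by attaching $j$--cells to a finite complex, and let $F\colon X^*\to Z$ be a map with $F|X$ $j$--connected. There are spheres $s_a\colon S^j\to X^*$, each the union of the characteristic map of $e_a$ and a map $\delta_a\colon D^j\to X$, such that $Fs_a$ extends over $D^{j+1}$. If $X'$ is obtained from $X^*$ by attaching $(j+1)$--balls, subdivided or not, along any maps homotopic to $s_1,\dots,s_r$, then $X\to X'$ is a simple homotopy equivalence.
\end{Lemma}
\begin{proof}
Each $e_a$ is a $j$--disc in $F|X$, so $j$--connectivity provides $\delta_a$, which we take to be cellular. Attaching a cell along $s_a$ is an elementary expansion of $X$. The simple homotopy type rel $X$ is unchanged by homotopy of attaching maps and by subdivision \cite{cohenbook}.
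\end{proof}

\subsection{Dissected complexes}

The {\it type} of a point or open cell of a dissected complex $X$ is the set of $i$ for which it lies in $X_i$. A map to $B$ is dissected exactly when each cell of type $\tau$ is sent into $B_\tau$. Hence the usual cell by cell proofs of homotopy extension and cellular approximation work for dissected maps and homotopies. So does the proof of the following compression principle.
\begin{itemize}
\item[$(*)$] Let $g\colon X\to B$ be piecewise $c$--connected, and let $K\to B$ be a dissected map with a dissected lift to $X$ on a subcomplex $L$. If each cell of $K-L$ of type $\tau$ has dimension $\leqslant c(\tau)$, then after a dissected homotopy rel $L$ the lift extends over $K$.
\end{itemize}
A disc $(\Phi,\phi)$ in $g$ is {\it dissected} if its domain $D$ has a dissection for which $\Phi$ and $\phi$ are dissected. Attaching it gives a dissected complex with pieces $X_\tau\cup_\phi D_\tau$. In particular, a disc in $X_\sigma\to B_\sigma$ can be attached as a single cell of type $\sigma$, which is then added to every $X_\tau$ with $\tau\subseteq\sigma$.

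Write $\Delta^\sigma\subseteq\Delta^d$ for the face spanned by $\sigma$, and $t_0,\dots,t_d$ for the barycentric coordinates. Following Segal \cite{segal}, put
$$\widehat X=\bigcup_\sigma X_\sigma\times\Delta^\sigma\subseteq X\times\Delta^d .$$
The projection $\widehat X\to X$ is a homotopy equivalence, by induction over the skeleta: a $k$--cell of type $\tau$ contributes $D^k\times\Delta^\tau$, attached along $S^{k-1}\times\Delta^\tau$.

\begin{thm}[Nerve theorem]\label{nerve}
If $c$ is a profile of height $m$, every piecewise $c$--connected map $g\colon X\to B$ is $m$--connected.
\end{thm}
\begin{proof}
Using a mapping cylinder, assume that $X$ is a subcomplex of $B$ with $X_i=X\cap B_i$. Then $\widehat B$ is obtained from $\widehat X$ by attaching the pairs $(B_\sigma,X_\sigma)\times(\Delta^\sigma,\partial\Delta^\sigma)$ in order of increasing $\dim\sigma$. Up to homotopy, such a pair has relative cells only in dimensions $\geqslant c(\sigma)+1+\dim\sigma\geqslant m+1$.
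\end{proof}

The next statement is transversality to dual cells, as in Cohen \cite{cohen}.

\begin{Proposition}\label{dual}
{\rm (i)} Every map $f\colon W\to B$ from a finite $n$--dimensional complex has a finite simple splitting with $\dim X_\sigma\leqslant n-\dim\sigma$.

{\rm (ii)} Every disc in a dissected map $g\colon X\to B$ is homotopic to a dissected disc.
\end{Proposition}
\begin{proof}
(i) Replace $W$ by a simple homotopy equivalent finite simplicial complex $X$ of the same dimension \cite{cohenbook}. Up to homotopy $f$ lifts to a map $(g,t)\colon X\to\widehat B$. The open sets $U_i=\{t_i>0\}$ cover $X$, and $g(U_i)\subseteq B_i$. Subdivide $X$ until the closed star of each vertex $v$ lies in some $U_{i(v)}$. Let $X_i$ be the union of the closed barycentric stars of the vertices with $i(v)=i$. Then $g$ is dissected. The barycentric simplex given by a flag $s_0<\dots<s_k$ has type $\{i(v)\mid v\in s_0\}$. If this contains $\sigma$ then $\dim s_0\geqslant\dim\sigma$, so that $k\leqslant n-\dim\sigma$.

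(ii) Up to homotopy the disc lifts to a disc in $\widehat X\to\widehat B$. Apply the same construction to its coordinate $t\colon D\to\Delta^d$.
\end{proof}

\section{Combinatorial transversality}\label{comb}

Proposition \ref{dual}(ii) says nothing about the shape of the pieces of the disc. We first show that they can be put in a standard form, and then deduce the Combinatorial Splitting Theorem.

\subsection{Compound balls}

Fix a profile $c$ of height $m$. Dissect $\Delta^\sigma$ by its dual cells $\Delta^\sigma_i=\{t\mid t_i=\max_kt_k\}$.

\begin{Definition}\label{balls}
(i) Suppose that $q=m+1-\dim\sigma\geqslant0$. The {\it elementary $(m+1)$--ball of type $\sigma$} is
$$Q=D^q\times\Delta^\sigma,\qquad Q_i=D^q\times\Delta^\sigma_i,$$
with $D^q$ a cube. Its {\it core} is $Q_\sigma=D^q\times\{\text{barycentre}\}$.

(ii) A {\it compound ball} $D$ is an iterated boundary connected sum of finitely many elementary balls, formed along pairwise disjoint PL $m$--balls called {\it seams}. All the points of a seam are required to have the same type $\{i\}$ in both of the summands which it joins.

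(iii) A compound ball is {\it admissible} if the type $\sigma$ of each summand satisfies
$$\dim\sigma\leqslant1\qquad\text{or}\qquad c(\sigma)=m-\dim\sigma .$$
A dissected disc is {\it admissible} if its domain is an admissible compound ball.
\end{Definition}

We give $D$ the following cell structure. Its boundary is triangulated compatibly with the dissection and the seams. The other cells are the interiors of the seams, and the interiors of the convex polytopes $Q_\tau$, for each summand $Q$ and each face $\tau$ of its type. Note that
\begin{equation}\label{dims}
\dim Q_\tau=m+1-\dim\tau .
\end{equation}

\begin{Lemma}\label{harmless}
{\rm (i)} If $Q$ is elementary of type $\sigma$ and $\tau\neq\sigma$, then $Q_\tau$ deformation retracts onto $Q_\tau\cap\partial Q$.

{\rm (ii)} A piecewise $c$--connected map remains so when admissible discs are attached.
\end{Lemma}
\begin{proof}
(i) Both sets are empty unless $\tau\subsetneq\sigma$. In that case $\Delta^\sigma_\tau$ is convex, and $\Delta^\sigma_\tau\cap\partial\Delta^\sigma$ is a cone with apex the barycentre of $\tau$. So the second of these is a deformation retract of the first. Now multiply this pair by $(D^q,\partial D^q)$.

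(ii) Attach first the seams, and then each summand along its whole boundary. A seam meeting $D_\tau$ adds to $X_\tau$ a cell of dimension $m\geqslant c(\tau)$. By (i), a summand changes the homotopy type of $X_\tau$ only if its type is $\tau$. It then adds one cell of dimension $m+1-\dim\tau$, which is $\geqslant c(\tau)$ by admissibility. Lemma \ref{two} applies.
\end{proof}

\begin{Proposition}\label{key}
If $g\colon X\to B$ is piecewise $c$--connected, every $(m+1)$--disc in $g$ is homotopic to an admissible disc.
\end{Proposition}
\begin{proof}
For $m=0$ the disc is a path in $B$ from $g(x)$ to $g(x')$. Deform it rel endpoints to a concatenation of paths each lying in some $B_i$, and label the corresponding intervals by these indices. Add constant paths at the ends, labelled by elements of the types of $x$ and $x'$. The resulting dissected interval is a compound ball, whose summands have types of dimension $\leqslant 1$. From now on let $m\geqslant1$.

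{\it Step 1: a disc in a piece is the core of a dissected disc.} Let $q=m+1-\dim\sigma\geqslant0$, and let $(\Phi,\phi)$ be a $q$--disc in $X_\sigma\to B_\sigma$. Composition with the projection $Q=D^q\times\Delta^\sigma\to D^q$ gives a dissected map $Q\to B$, with a dissected lift to $X$ on $\partial D^q\times\Delta^\sigma$. Subdivide $\Delta^\sigma$ barycentrically. The rest of $\partial Q$ lies in $D^q\times\partial\Delta^\sigma$, where a cell of type $\tau$ has dimension at most
$$q+(\dim\sigma-1-\dim\tau)=m-\dim\tau\leqslant c(\tau).$$
By $(*)$ the lift extends over $\partial Q$ after a dissected homotopy. Extend this homotopy over $Q$, keeping the core fixed. We obtain a dissected disc in $g$ with domain $Q$, which restricts to $(\Phi,\phi)$ on the core.

{\it Step 2: admissible elementary discs generate.} Consider the $\sigma$ with $c(\sigma)=m-\dim\sigma\geqslant-1$. For each of them choose a family of $(m+1-\dim\sigma)$--discs, possibly infinite, whose attachment would make $X_\sigma\to B_\sigma$ $(m+1-\dim\sigma)$--connected. Extend these to elementary discs by Step 1. They are all admissible. Attach them to obtain $g^+\colon X^+\to B$.

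By Lemma \ref{harmless}(i), $X^+_\tau$ deformation retracts onto the union of $X_\tau$ and the cores of the balls of type $\tau$. Hence $X^+_\tau\to B_\tau$ is $(m+1-\dim\tau)$--connected for every $\tau$: this holds by construction for the $\tau$ just considered, and it already held for the others. By Theorem \ref{nerve} the map $g^+$ is $(m+1)$--connected, so that
$$\pi_{m+1}(X^+,X,x)\to\pi_{m+1}(g,x)$$
is surjective for each $x\in X$. If the dissection is ignored, $X^+$ is obtained from $X$ by attaching $(m+1)$--cells. The group on the left is therefore generated by their characteristic maps, transported to $x$ along paths in $X$ (Whitehead \cite{whitehead}; this includes the nonabelian case $m=1$). Thus $\pi_{m+1}(g,x)$ is generated by transported admissible elementary discs.

{\it Step 3: sums and transport.} For $x\in X_i$ let $A(x,i)\subseteq\pi_{m+1}(g,x)$ be the set of classes of oriented admissible discs with a base point $z\in\partial D$ of type $\{i\}$, not on a seam, such that $\phi(z)=x$. Every compound ball has boundary points off the seams whose type is a singleton. A neighbourhood of $z$ consists of points of type $\{i\}$, so after a dissected homotopy the disc is constant near $z$.

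The set $A(x,i)$ is a subgroup. It contains the constant disc of type $\{i\}$, inverses are obtained by reversing the orientation, and products are represented by boundary connected sums formed in the constant neighbourhoods.

If $x\in X_i\cap X_k$ with $i\neq k$, then $A(x,i)=A(x,k)$. Indeed, the constant map to $x$ is an admissible disc on the elementary ball of type $\{i,k\}$. Add it to a given disc, and move the base point through the constant region to a point of type $\{k\}$.

Transport along a path in $X_i$ from $x$ to $x'$ carries $A(x,i)$ into $A(x',i)$. It is effected by a homotopy which is supported in the constant neighbourhood of $z$ and takes values there on the path, and such a homotopy is dissected.

Every path in $X$ is homotopic rel endpoints to a concatenation of paths each lying in some $X_i$. So $A(x,i)$ contains all the generators of Step 2, and is the whole of $\pi_{m+1}(g,x)$.
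\end{proof}

\subsection{Finite splittings}

\begin{proof}[Proof of parts {\rm (i)--(iii)} of the Combinatorial Splitting Theorem]
The conditions in (i) are necessary, by Theorem \ref{nerve} and the definition of type $F_k$. Assume that they hold, and let $g\colon X\to B$ be a finite splitting. Put $c_j(\sigma)=\min(j,c(\sigma))$. For $0\leqslant j\leqslant m$ this is a profile of height $j$. Every splitting is piecewise $c_{-1}$--connected, and $c_m=c$. We pass from $c_{j-1}$ to $c_j$ by a simple extension.

For each $\sigma$ with $c(\sigma)\geqslant j$, Lemma \ref{wall} gives finitely many $j$--discs whose attachment makes $X_\sigma\to B_\sigma$ $j$--connected. Attach them to $X$ as cells of type $\sigma$, for all these $\sigma$ at once, obtaining $g^*\colon X^*\to B$. Each piece receives its own $j$--cells, if any, and possibly further $j$--cells. So $g^*$ is piecewise $c_j$--connected, by Lemma \ref{two}.

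Since $g\simeq fh$ is $j$--connected, Lemma \ref{cancel} provides $(j+1)$--discs in $g^*$ with boundaries $s_a$. By Proposition \ref{key}, applied to the profile $c_j$, they are homotopic to admissible discs. Attach these to obtain $g'\colon X'\to B$. This map is piecewise $c_j$--connected by Lemma \ref{harmless}(ii), and $X\to X'$ is a simple homotopy equivalence by Lemma \ref{cancel}. Composing $h$ with a retraction $X'\to X$ makes $X'$ a splitting of $f$.

By \eqref{dims} the cells added at this stage have dimension $\leqslant j+1$, and dimension $\leqslant j$ unless their type is a singleton. If $c=m$ and $X$ is piecewise $(m-1)$--connected, only the stage $j=m$ is needed. The admissible summands then have types of dimension $\leqslant1$, so the new cells have dimension $m$ or $m+1$. This proves (ii). Applying (ii) to the splitting of Proposition \ref{dual}(i) gives (iii), and with it sufficiency in (i).
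\end{proof}

\begin{Example}\label{sharp1}
Neither term in the bound $\max(n-\dim\sigma,m)$ can be lowered. If $c(\sigma)=m$ and $H_m(B_\sigma)\neq0$ then $\dim X_\sigma\geqslant m$. For the other term let $1\leqslant p=\dim\sigma\leqslant n$, and let $f$ be the identity of the $n$--sphere $B=\partial(D^{n+1-p}\times\Delta^\sigma)$. For any splitting $X$ there is a natural map
$$H_n(X)=H_n(\widehat X)\to H_n\bigl(X_\sigma\times(\Delta^\sigma,\partial\Delta^\sigma)\bigr)=H_{n-p}(X_\sigma).$$
For $X=B$ it is injective, because the pieces $B_\tau$ with $\tau\subsetneq\sigma$ are contractible, so that the part of $\widehat B$ over $\partial\Delta^\sigma$ is homotopy equivalent to $S^{p-1}$. By naturality $H_{n-p}(X_\sigma)\neq0$ for every splitting.
\end{Example}

\subsection{The canonical splitting}

\begin{proof}[Proof of part {\rm (iv)}]
Let $X$ be a finite simple piecewise $c$--connected splitting. By homotopy lifting, $g$ lifts to a homotopy equivalence $X\to P$. Any lift of a dissected map along $\pi\colon P\to B$ is dissected.

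Given a $k$--disc in $X_\sigma\to P_\sigma$, attach it as a cell of type $\sigma$, obtaining $X^*\to P$. Lemma \ref{cancel} gives a cancelling $(k+1)$--disc in this map. Deform its projection to $B$ to a dissected disc by Proposition \ref{dual}(ii), lift the deformation to $P$, and attach the result. This gives a simple extension of $X$, and (ii) gives a further simple extension $X'$ which is piecewise $c$--connected. The lift to $P$ extends over $X'$, since $\pi$ is a fibration and a simple extension deformation retracts onto the complex which it extends. The given disc is trivial in $X'_\sigma\to P_\sigma$.

Since $W$ is finite and $B$ is countable, each $P_\sigma$ has countably many components and countable homotopy groups. So at each finite stage there are only countably many homotopy classes of discs to consider. By a diagonal enumeration we obtain a sequence $X^1\subseteq X^2\subseteq\cdots$ in which each class arising at any stage becomes trivial at a later one. Every disc in $\bigcup_lX^l_\sigma\to P_\sigma$ has its boundary in a finite stage, and so is trivial. Hence this map is a weak homotopy equivalence.
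\end{proof}

All parts of the Combinatorial Splitting Theorem are now established.

\section{Geometric transversality}\label{geom}

For manifolds we replace the two layers of cells by two layers of handles. The first layer corrects the pieces and changes the manifold. The second, supplied by Proposition \ref{key}, completes an $s$--cobordism.

\subsection{Smooth dissections}

Let $V_\sigma=\R^\sigma/\R(1,\dots,1)$, a vector space of dimension $\dim\sigma$, dissected by the cones on which the $i$th coordinate is maximal $(i\in\sigma)$. A map $u$ to $\R^{d+1}$ determines maps $u_\sigma$ to the $V_\sigma$.

\begin{Definition}\label{smooth}
A {\it smooth dissection} of a closed smooth manifold $M$ is a cover by closed sets $M_0,\dots,M_d$ which is locally of the form
$$M_i=\{x\mid u_i(x)=\max\nolimits_ku_k(x)\},$$
for a smooth map $u$ to $\R^{d+1}$ such that $u_\sigma$ is a submersion at every point of type $\sigma$.
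\end{Definition}

Near a point of type $\sigma$ such a dissection is diffeomorphic to $\R^{n-\dim\sigma}\times V_\sigma$. Thus $M_\sigma$ is a manifold with corners, whose interior $M_\sigma^\circ$ is the set of points of type $\sigma$. These interiors form a Whitney stratification, so $M$ can be triangulated as a finite dissected complex \cite{goresky}.

Local defining maps can be combined by a partition of unity. To see this, let $u,u'$ be two of them at a point of type $\sigma$. Then $du'_\sigma=A\,du_\sigma$ for an automorphism $A$ of $V_\sigma$ preserving each cone. So $A$ multiplies each coordinate vector $e_i$ by a positive number, and these numbers agree because $\sum e_i=0$ is the only relation. Convex combinations of defining maps are therefore defining maps. Applying the submersion theorem to a global defining map, we find that each compact subset of $M^\circ_\sigma$ has a {\it product neighbourhood} $U\times V$ in $M$. Here $U$ is open in $M_\sigma^\circ$, $V$ is a ball about $0\in V_\sigma$, and the type of a point is that of its second coordinate.

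\begin{Lemma}\label{sard}
Every map $f\colon M\to B$ is homotopic to a map which is dissected for some smooth dissection of $M$.
\end{Lemma}
\begin{proof}
Lift $f$ up to homotopy to $(g,t)\colon M\to\widehat B$. Choose a smooth map $u$ with $|u_i-t_i|<1/(2d+2)$ for all $i$. By Sard's theorem, after adding a small constant vector we may assume that $0$ is a regular value of each $u_\sigma$. Where $u_i$ is maximal we have $t_i>0$, and so $g$ takes values in $B_i$.
\end{proof}

Call a compound $(j+1)$--ball $D$ {\it walled} if its summands have types of dimension $\leqslant1$. Forming the connected sums smoothly, we regard $D$ as a standard smooth ball. Its points with two indices make up finitely many disjoint neatly embedded $j$--balls, the {\it walls}. We fix a collar of $\partial D$ in which the walls are products.

\begin{Lemma}\label{embed}
Let $N$ be a smoothly dissected closed $n$--manifold, and let $D^1,\dots,D^r$ be walled $(j+1)$--balls, with $2j<n$. Any dissected map $S=\coprod\partial D^a\to N$ is homotopic through dissected maps to a smooth embedding with a tubular neighbourhood in which the fibre over each $z\in S$ consists of points of the same type as $z$.
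\end{Lemma}
\begin{proof}
The boundary of a wall of type $\sigma$ is a $(j-1)$--sphere mapped to the $(n-1)$--manifold $N_\sigma$. Push these spheres into the interiors $N^\circ_\sigma$, make them disjointly embedded by general position, and extend the homotopy over $S$. Next arrange that a bicollar of each sphere maps as a product into a product neighbourhood. The rest of $S$ consists of compact $j$--manifolds, each mapped to some $N_i$ with its boundary in $N_i^\circ$. Push them into $N_i^\circ$ rel boundary. Since $2j<n$, a small perturbation away from the boundaries of the walls gives a smooth embedding of $S$, which preserves types. For the tubular neighbourhood use the exponential map of a metric which is a product near the boundaries of the walls.
\end{proof}

Suppose that dissected handles $H=D^k\times D^{n+1-k}$ are attached to $M$ by disjoint type-preserving embeddings of $S^{k-1}\times D^{n+1-k}$, and let $M'$ be the result of the surgeries. There is an equality of dissected spaces
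\begin{equation}\label{trace}
R=M\cup\bigcup H=M'\cup\bigcup H ,
\end{equation}
where on the right each $H$ is attached along $D^k\times S^{n-k}$. Collapsing $M\times[0,1]$ to $M$ gives a homotopy equivalence from the trace of the surgeries to $R$, which is the inclusion on both ends.

\subsection{Surgery on the pieces}

We begin the proof of the Geometric Splitting Theorem. Put $c_j=\min(j,c)$ as before. For $0\leqslant j\leqslant m$ we have $n\geqslant2j+1$, and $\lfloor(2j+1-p)/2\rfloor\geqslant j+1-p$ for $p\geqslant1$. Hence $c_j$ is a profile of height $j$, with
\begin{equation}\label{strict}
c_j(\sigma)>j-\dim\sigma\qquad(\dim\sigma\geqslant1).
\end{equation}
In particular the conditions of the theorem are necessary, by Theorem \ref{nerve}.

Assume that they hold. By Lemma \ref{sard} and induction, suppose that $f$ is homotopic to a piecewise $c_{j-1}$--connected map $g$ for some smooth dissection of $M$, where $0\leqslant j\leqslant m$. We have to achieve the same for $c_j$.

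For each $\sigma$ with $c(\sigma)\geqslant j$ choose finitely many $j$--discs in $M_\sigma\to B_\sigma$ as in Lemma \ref{wall}. Write $p=\dim\sigma$, so that $n-p\geqslant2j$. By general position we may take their boundaries to be disjointly embedded $(j-1)$--spheres in $M_\sigma^\circ$. As $g$ is $j$--connected, these spheres bound maps $\delta_a\colon D^j\to M$ as in Lemma \ref{cancel}.

Each sphere is null-homotopic in $M$, and $M_\sigma^\circ$ has trivial normal bundle. So the normal bundle of the sphere in $M_\sigma^\circ$ is stably trivial, and having rank $l=n-p-j+1>j$ it is trivial. A framing and a product neighbourhood give an embedding
$$S^{j-1}\times D^{n+1-j}\to M,\qquad D^{n+1-j}\subset\R^l\times V_\sigma ,$$
which preserves types when the round ball $D^{n+1-j}$ is dissected by its $V_\sigma$ coordinate. Attach the handle $H=D^j\times D^{n+1-j}$, dissected in the same way. For $j=0$ the handles are disjoint balls.

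Let $T$ be the trace of all these surgeries, and let $s_a\colon S^j\to T$ be the union of the $a$th core with $\delta_a$. We choose the framings so that
\begin{equation}\label{frame}
\text{the tangent bundle of $T$ is stably trivial on each $s_a$.}
\end{equation}
For $j=0$ this is automatic. For $j\geqslant1$ the obstruction lies in $\pi_{j-1}(O)$. Changing the framing by an element of $\pi_{j-1}(O(l))$ changes the obstruction by the image of that element, and $\pi_{j-1}(O(l))\to\pi_{j-1}(O)$ is onto since $l>j$.

The other end $M'$ of $T$ is smoothly dissected. Its smooth structure is obtained by gluing $\operatorname{int}D^j\times S^{n-j}$ to the complement of the attaching sphere by $(sx,y)\sim(x,sy)$, where $x\in S^{j-1}$, $y\in S^{n-j}$ and $0<s<1$. This preserves types. At a point $y\in S^{n-j}$ of type $\tau$ the linear surjection $\R^l\times V_\sigma\to V_\tau$ kills the radial vector $y$, and so restricts to a submersion on the sphere.

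The standard deformation retraction of $R$ onto the union of $M$ and the cores multiplies the second coordinate of each handle by nonnegative scalars, and so is dissected. Using the chosen discs on the cores, we extend $g$ to a dissected map $R\to B$. This map is piecewise $c_j$--connected, just as $g^*$ was in section \ref{comb}.

\begin{Lemma}\label{first}
The restriction $g'\colon M'\to B$ is piecewise $c_j$--connected.
\end{Lemma}
\begin{proof}
Consider a handle belonging to $\sigma$, and let $\tau\subseteq\sigma$; the other pieces do not meet the handle. Let $L_\tau$ be the $\tau$--piece of $S^{n-j}$. By \eqref{trace}, the handle adds $D^j\times\operatorname{cone}(L_\tau)$ to $M'_\tau$ along $D^j\times L_\tau$. If $\tau\neq\sigma$ then $L_\tau$ is the join of $S^{l-1}$ with a simplex. It is contractible, and the homotopy type does not change. If $\tau=\sigma$ then $L_\tau=S^{l-1}$, and the effect is to attach a cell of dimension $l>j$. Thus each $M'_\tau\to R_\tau$ is $j$--connected.
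\end{proof}

\subsection{Recovering the manifold}

The cobordism $T$ is built from $M'$ with handles of index $n+1-j>j$, so each $s_a$ is homotopic in $T$ to a map $S^j\to M'$. By the choice of $\delta_a$ this map is the boundary of a $(j+1)$--disc in $g'$. By Lemma \ref{first} and Proposition \ref{key} we may take these discs to be admissible for $c_j$. Their domains are walled, by \eqref{strict}. By Lemma \ref{embed} we may take their boundaries to be disjointly embedded in $M'$, with tubular neighbourhoods on whose fibres the type is constant. The normal bundles are stably trivial by \eqref{frame}, and have rank $n-j>j$, so they are trivial.

For each of these discs, with domain $D$, attach to $M'$ the handle $D\times D^{n-j}$, dissected by its first coordinate. Let $T'$ be the trace, $M''$ its other end, and $R'$ the space given by \eqref{trace}. The walls are products in the collar of $\partial D$, so $M''$ is smoothly dissected.

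There is a dissected deformation retraction of $R'$ onto the union of $M'$ and the cores $D\times\{0\}$, which moves the first coordinate only along collar lines. So the admissible discs extend $g'$ to a dissected map $R'\to B$, which is piecewise $c_j$--connected by Lemma \ref{harmless}(ii). On the other hand, $R'_\tau$ is obtained from $M''_\tau$ by attaching the pairs
$$D_\tau\times(D^{n-j},S^{n-j-1}),$$
whose relative cells have dimension $\geqslant n-j>j$. Hence the restriction $g''\colon M''\to B$ is piecewise $c_j$--connected.

Finally, consider the cobordism $Z=T\cup_{M'}T'$ from $M$ to $M''$. It has equally many $j$-- and $(j+1)$--handles, and the attaching spheres of the latter are homotopic in $T$ to the $s_a$. By Lemma \ref{cancel} the inclusion $M\to Z$ is a simple homotopy equivalence. Seen from $M''$ the handles have index at least $n-j\geqslant3$, so $M''\to Z$ is an isomorphism on $\pi_0$ and $\pi_1$. By Poincar\'e duality it too is a homotopy equivalence. Thus $Z$ is an $h$--cobordism of dimension $n+1\geqslant6$ with zero torsion, and by the $s$--cobordism theorem \cite{scob} it is diffeomorphic to $M\times[0,1]$ rel $M$. Transfer the dissection of $M''$ to $M$ by this diffeomorphism. The map $Z\to B$ constructed above becomes a homotopy from $g$ to $g''$.

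This finishes the induction, and proves the Geometric Splitting Theorem.\qed

\begin{Example}\label{sharp2}
The connectivity cannot be raised past the middle dimension of a piece. Let $1\leqslant\dim\sigma\leqslant n$ and $k=\lfloor(n-\dim\sigma)/2\rfloor+1$. Let $B$ be the torus $T^{2k}$, with $B_i=B$ for $i\in\sigma$ and $B_i=\emptyset$ otherwise. For $2m<n$ there is an $m$--connected map $M^n\to B$: take the boundary of a smooth regular neighbourhood of the $m$--skeleton of $B$ in $\R^{n+1}$. For any smooth dissection of $M$ with a dissected map to $B$, the piece $M_\sigma$ is a closed manifold of dimension $e<2k$. If $M_\sigma\to T^{2k}$ were $k$--connected, its mod 2 Betti numbers would satisfy
$$\binom{2k}{k}\leqslant b_k(M_\sigma)=b_{e-k}(M_\sigma)\leqslant\binom{2k}{k-1},$$
which is impossible.
\end{Example}

\section{Seifert--van Kampen splittings}\label{groups}

We now apply the two theorems to targets whose pieces have aspherical components. Throughout, $W$ is a finite connected $n$--dimensional complex with fundamental group $G$.

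\subsection{Group actions}

Let $G$ act on a simply connected simplicial complex $E$ with finitely many orbits of simplices. Suppose that the vertices have an invariant colouring by $\{0,\dots,d\}$ in which adjacent vertices have different colours. The barycentric subdivision of any $d$--dimensional $G$--complex has such a colouring. Write $G_s$ for the stabilizer of a simplex $s$.

\begin{Definition}
An {\it injective splitting of $W$ along $E$} is a homotopy equivalence $X\to W$ together with a cover of $\widetilde X$ by subcomplexes $X(v)$, indexed by the vertices of $E$, such that $\gamma X(v)=X(\gamma v)$ for $\gamma\in G$, the nerve of the cover is $E$, and $X(s)=\bigcap_{v\in s}X(v)$ is connected and simply connected for each simplex $s$.
\end{Definition}

Each $X(s)/G_s$ is then a subcomplex of $X$ with fundamental group $G_s\subseteq G$.

\begin{thm}\label{action}
The complex $W$ has a finite injective splitting along $E$ if and only if every $G_s$ is finitely presented and some $G$--map $\widetilde W\to E$ is surjective on $\pi_2$. The second condition always holds if $E$ is contractible. When both conditions hold:

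{\rm (i)} the equivalence $X\to W$ can be chosen to be simple, with $\dim X\leqslant\max(n,3)$ and $\dim X(s)\leqslant\max(n-\dim s,2)$ for $\dim s\geqslant1$;

{\rm (ii)} if $W$ is a closed smooth manifold with $n\geqslant\max(5,d+4)$, the splitting can be chosen to come from a smooth dissection of $W$ itself.
\end{thm}
\begin{proof}
Let $C(v)\subseteq E$ be the closed barycentric star of $v$. The intersections $C(s)=\bigcap_{v\in s}C(v)$ are the dual cones of the simplices, and are contractible. Stars of distinct vertices of the same colour are disjoint. Let $E_i$ be the union of the stars of colour $i$, and put
$$B=EG\times_GE,\qquad B_i=EG\times_GE_i .$$
Then $B_\sigma$ is a finite disjoint union of spaces $(EG\times C(s))/G_s\simeq K(G_s,1)$, one for each orbit of simplices with colour set $\sigma$. So the pieces have type $F_2$ exactly when the stabilizers are finitely presented. The universal cover of $B$ is $EG\times E$. Hence there is a 2--connected map $f\colon W\to B$ inducing the identity of $G$ exactly when some $G$--map $\widetilde W\to E$ is surjective on $\pi_2$.

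Given a piecewise 2--connected splitting of such an $f$, lift $g$ to a $G$--map $\widetilde X\to EG\times E$. For $v$ of colour $i$, let $X(v)$ be the set of points which lie over $X_i$ and map into $EG\times C(v)$. Then $X(s)$ is the pullback to $X_\sigma$ of the universal cover of a component of $B_\sigma$, so it is nonempty, connected and simply connected. The other intersections are empty, and we have an injective splitting along $E$.

Conversely, given an injective splitting along $E$, let $X_i$ be the image of the $X(v)$ of colour $i$. By induction over the orbits of cells there is a $G$--map $\widetilde X\to EG\times E$ sending each $X(s)$ into the contractible space $EG\times C(s)$. Its quotient is piecewise 2--connected. All the assertions now follow from the two Splitting Theorems with $c=2$.
\end{proof}

\begin{Example}
For a prime $p$ the group $SL_3(\Z[1/p])$ has property (T), so it is neither a nontrivial injective amalgamated free product nor an HNN extension. It acts on the contractible Bruhat--Tits building of $SL_3(\mathbb Q_p)$ with quotient a triangle. The vertex stabilizers are isomorphic to $SL_3(\Z)$, and the other stabilizers have finite index in these. So every closed smooth manifold of dimension $\geqslant6$ with this fundamental group is a union of three $\pi_1$--injective codimension--0 pieces with fundamental group $SL_3(\Z)$, whose double and triple intersections are connected and $\pi_1$--injective.
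\end{Example}

\subsection{Amalgamated free products}

Let $G_0\leftarrow H\to G_1$ be homomorphisms, and dissect the double mapping cylinder $B=BG_0\cup BH\times[0,1]\cup BG_1$ along $BH\times\{1/2\}$. A union $X_0\cup_YX_1$ of connected complexes with connected intersection $Y$ {\it realizes} the diagram if $\pi_1(X_0)\leftarrow\pi_1(Y)\to\pi_1(X_1)$ is isomorphic to it.

\begin{thm}\label{amalgam}
Let $G_0\leftarrow H\to G_1$ be any homomorphisms of finitely presented groups. Then $W$ is homotopy equivalent to a finite complex realizing this diagram if and only if there is a 2--connected map $W\to B$. For a closed smooth manifold $W$ of dimension $\geqslant5$, the same condition is equivalent to the existence of a separating hypersurface in $W$ realizing the diagram.
\end{thm}
\begin{proof}
The pieces of $B$ are aspherical, so a union realizes the diagram exactly when it admits a piecewise 2--connected map to $B$. Apply the two Splitting Theorems.
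\end{proof}

\begin{Example}
For $n\geqslant5$ the diagram is realized by a hypersurface in $S^n$ if and only if $B$ is 2--connected. By the Mayer--Vietoris sequence this means that the pushout group is trivial, $H_1(H)\to H_1(G_0)\oplus H_1(G_1)$ is injective, and $H_2(H)\to H_2(G_0)\oplus H_2(G_1)$ is surjective. For $H=\Z$ and $G_1=1$ these are Kervaire's conditions on a knot group \cite{knots}.
\end{Example}

\begin{Remark}
Suppose that $G=G_0*_HG_1$ is injective, as in \cite{ranicki}. Then $B=K(G,1)$, and the classifying map of $W$ is 2--connected.

(i) Let the three groups be finitely presented, and let $X_0\cup_YX_1$ be a finite splitting whose pieces are connected, with fundamental groups mapping onto $G_0$, $H$, $G_1$. By part (ii) of the Combinatorial Splitting Theorem it has an injective simple extension, obtained by attaching 2-- and 3--cells to $X$ and only 2--cells to $Y$. Passing from $X$ to $\widehat X$ inserts a bicollar $Y\times[0,1]$. So part (iii) gives a 2--sided injective splitting with $\dim Y\leqslant\max(n-1,2)$ and total dimension $\leqslant\max(n,3)$.

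(ii) Let $G_0,G_1$ be finitely presented and $H$ only finitely generated. The profile $2-\dim\sigma$ gives a finite splitting with $\pi_1(X_i)=G_i$ and $\pi_1(Y)\to H$ onto.

(iii) Taking instead $B=\widetilde W/G_0\cup\widetilde W/H\times[0,1]\cup\widetilde W/G_1\simeq W$ shows that the canonical splitting receives a piecewise $m$--connected map from a finite splitting if and only if these three covers have type $F_m$.
\end{Remark}

\subsection{HNN extensions}

Given two homomorphisms $H\to G_0$, attach both ends of $BH\times[0,3]$ to $BG_0$ to form $B$. Let $B_1=BH\times[1,2]$, and let $B_0$ be the closure of its complement. In a piecewise 2--connected splitting, $X_0\cap X_1$ has two components $Y,Y^*$, each with fundamental group $H$. Cutting along $Y$ alone leaves the connected complex $X_0\cup_{Y^*}X_1$, with fundamental group $G_0*_HH=G_0$. Conversely, a bicollared nonseparating $Y$ gives such a dissection, with $X_1$ the bicollar. So Theorem \ref{amalgam} holds for HNN extensions as well, with a nonseparating 2--sided subcomplex or hypersurface.

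The two qualifications made in the Introduction already arise for $\Z$, regarded as an HNN extension of the trivial group.

\begin{Example}\label{false}
Let $X=W=S^1\times S^2$, and let $Y$ be the torus obtained by adding a small tube to $\{1\}\times S^2$. The image of $\pi_1(Y)$ in $\pi_1(X)$ is $H=1$, so $(X,Y)$ is a finite Seifert--van Kampen splitting in the sense of \cite{ranicki}. In an injective splitting $(X',Y')$ the complex $Y'$ is simply connected, so no map $Y\to Y'$ is a $\Z[H]$--homology equivalence. In general $H_1(Y;\Z[H])$ is the abelianization of $\ker(\pi_1(Y)\to H)$. The homology clause of \cite{ranicki} can therefore hold only when this kernel is perfect, a hypothesis which is missing from \cite[Lemma 3.7]{ranicki}.
\end{Example}

\begin{Example}\label{model}
Let $W$ be the 2--complex of the presentation $\langle a,b\mid baba^{-1}b^{-1}\rangle$ of $\Z$. Lasheras observed that $\widetilde W$ has no exhaustion by finite simply connected subcomplexes (see Funar and Otera \cite[section 2.1]{fo}). In the model of the canonical splitting used in \cite{ranicki} the codimension--1 piece is $\widetilde W$, so that model has no exhaustion by finite injective splittings. By part (iv) of the Combinatorial Splitting Theorem, a piecewise equivalent model does have one.
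\end{Example}

\begin{thebibliography}{99}

\bibitem{bjorner} A Bj\"orner, {\it Nerves, fibers and homotopy groups}, J. Combin. Theory Ser. A 102 (2003) 88--93

\bibitem{bl} W Browder, J Levine, {\it Fibering manifolds over a circle}, Comment. Math. Helv. 40 (1966) 153--160

\bibitem{bfm} J Bryant, S Ferry, W Mio, {\it $UV^k$--mappings on homology manifolds}, Algebr. Geom. Topol. 13 (2013) 2141--2170

\bibitem{cappell} S\,E Cappell, {\it A splitting theorem for manifolds}, Invent. Math. 33 (1976) 69--170

\bibitem{cohen} M\,M Cohen, {\it Simplicial structures and transverse cellularity}, Ann. of Math. 85 (1967) 218--245

\bibitem{cohenbook} M\,M Cohen, {\it A course in simple-homotopy theory}, Graduate Texts in Mathematics 10, Springer (1973)

\bibitem{ferry} S Ferry, {\it A stable converse to the Vietoris--Smale theorem with applications to shape theory}, Trans. Amer. Math. Soc. 261 (1980) 369--386

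\bibitem{fo} L Funar, D\,E Otera, {\it On the wgsc and qsf tameness conditions for finitely presented groups}, arXiv:math/0610936

\bibitem{goresky} R\,M Goresky, {\it Triangulation of stratified objects}, Proc. Amer. Math. Soc. 72 (1978) 193--200

\bibitem{scob} M Kervaire, {\it Le th\'eor\`eme de Barden--Mazur--Stallings}, Comment. Math. Helv. 40 (1965) 31--42

\bibitem{knots} M Kervaire, {\it Les n\oe uds de dimensions sup\'erieures}, Bull. Soc. Math. France 93 (1965) 225--271

\bibitem{ramras} D\,A Ramras, {\it Variations on the Nerve Theorem}, arXiv:2305.04794

\bibitem{ranicki} A Ranicki, {\it Algebraic and combinatorial codimension--1 transversality}, Geom. Topol. Monogr. 7 (2004) 145--180

\bibitem{segal} G Segal, {\it Classifying spaces and spectral sequences}, Inst. Hautes \'Etudes Sci. Publ. Math. 34 (1968) 105--112

\bibitem{stallings} J Stallings, {\it A topological proof of Grushko's theorem on free products}, Math. Z. 90 (1965) 1--8

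\bibitem{waldhausen} F Waldhausen, {\it Algebraic $K$--theory of generalized free products}, Ann. of Math. 108 (1978) 135--256

\bibitem{wallfin} C\,T\,C Wall, {\it Finiteness conditions for CW--complexes}, Ann. of Math. 81 (1965) 56--69

\bibitem{wallbook} C\,T\,C Wall, {\it Surgery on compact manifolds}, Academic Press (1970)

\bibitem{whitehead} J\,H\,C Whitehead, {\it Combinatorial homotopy II}, Bull. Amer. Math. Soc. 55 (1949) 453--496

\end{thebibliography}

\end{document}
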